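\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\kb}{\bar k}

\title{Effective theory of static black holes\\ at higher orders in $1/D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A static black hole in a large number of dimensions $D$ is described by a membrane that obeys a soap-film equation. We derive the membrane equation in covariant form through next-to-next-to-leading order, in any static Einstein background. For horizons that vary on the Gregory--Laflamme length we go further. In a general background we obtain the free energy through the third subleading order, where the new term is $\zeta(3)$ times the square of a single tensor. In flat space we obtain it through the fifth subleading order, for black branes with any number of non-uniform directions. The calculation rests on a gauge in which the leading membrane free energy is the exact Euclidean action of a trial metric, so that all corrections are of second order in the error of that metric. As an application we compute the Gregory--Laflamme wavenumber and the slope of the branch of non-uniform black strings through order $1/D^5$.
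\end{abstract}

\section{Introduction}

When $D$ is large, the field of a black hole occupies a thin layer around the horizon, and the black hole can be traded for a membrane in the background spacetime. Emparan, Shiromizu, Suzuki, Tanabe and Tanaka \cite{ESSTT} found that a static membrane $\Sigma$ obeys
\begin{equation}\label{soap}
VK=2\kappa
\end{equation}
at leading order. Here $V=\sqrt{-g_{tt}}$ is the background redshift, $K$ is the trace of the extrinsic curvature and $\kappa$ is the surface gravity. They also computed the correction at next-to-leading order (NLO).

The theory has since grown in two directions. Covariant equations, which allow for time dependence, were introduced in \cite{BDMMS} and carried to NLO in flat space \cite{DDMMS} and in general backgrounds \cite{BBD}. To our knowledge no covariant equation is available beyond that order; see \cite{HKM} for recent work with it. Higher orders have been reached in particular coordinates for particular configurations. The non-uniform black string is known through NNLO from \cite{ST} and through 4NLO from \cite{ELMST}. Lattices and AdS strings are treated in \cite{LLS,LSW}.

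The work closest to ours is that of Dandekar, Kundu, Mazumdar, Minwalla, Mishra and Saha \cite{DKMMMS}. They completed the leading-order theory to one that is consistent at finite $D$. For static membranes their free energy can be written as
\begin{equation}\label{F0}
16\pi G\,F_0=\int_\Sigma (VK-\mu)\,,\qquad \mu\equiv 2\kappa\,.
\end{equation}
From here on $k_{AB}$ is the extrinsic curvature of $\Sigma$ within a static slice, and $K=\tr k$. The functional \eqref{F0} was claimed only at leading order, although it was seen to be exact for Schwarzschild-(A)dS. Those authors asked whether it can be obtained from an off-shell gravitational action.

We show that it can, and we use this to compute its corrections. Let $n\sim D$ be the expansion parameter, $\partial_\perp$ the outward normal derivative, $\kb=\tr k^2/K$ and $\zeta_j=\zeta(j)$. We have three results.

First, for horizons that vary on lengths of order one, in any static Einstein background, the Einstein equations reduce to
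\begin{equation}\label{main1}
\cE\equiv V(K-\kb)+2\,\partial_\perp V-\mu=\Or(n^{-2})\,.
\end{equation}
The leading terms are $\Or(n)$, so this is the effective equation through NNLO. It is the Euler--Lagrange equation of \eqref{F0}.

Second, for horizons that vary on the length $1/\sqrt n$ typical of black branes, the density in \eqref{F0} is $\Or(1)$, and the free energy through 3NLO is
\begin{equation}\label{main2}
16\pi G\,F=\int_\Sigma\Big(VK-\mu-\frac{2\zeta_3}{\mu^3}\tr S^2+\Or(n^{-4})\Big),
\qquad S=V^2\big(k^2-\kb\,k+C\big)\,.
\end{equation}
The tensor $C_{AB}$ is a null component of the background Weyl tensor, and vanishes in Minkowski and (A)dS.

Third, for such horizons in flat space the free energy through 5NLO is
\begin{equation}\label{main3}
16\pi G\,F=\int_\Sigma\Big(K-\mu-\frac{2\zeta_3}{\mu^3}\tr S^2+\frac{6\zeta_4}{\mu^5}\,\cA+\frac{2\zeta_5}{\mu^5}\,\cB+\Or(n^{-6})\Big),
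\end{equation}
with the local invariants $\cA$ and $\cB$ given in \eqref{Afinal} and \eqref{Bfinal}. This holds for any fixed number of non-uniform directions. Already for one direction it is an order beyond \cite{ELMST}.

As in the papers cited above, these are statements about formal series in $1/n$. We make no claim about convergence.

Sec.~\ref{sec:setup} introduces the gauge and the exact action. In sec.~\ref{sec:NNLO} we solve the radial equations and derive \eqref{main1}. Sec.~\ref{sec:higher} derives \eqref{main2} and \eqref{main3}, which we apply to non-uniform black strings in sec.~\ref{sec:nubs}. Sec.~\ref{sec:outlook} lists what remains open. The appendices collect the integrals and give an independent check at 5NLO.

\section{Set up}\label{sec:setup}

\subsection{Metric ansatz}

We work in Euclidean signature. The background is static and satisfies $R_{\mu\nu}=2\Lambda g_{\mu\nu}/(D-2)$. Let $\xi$ be the distance from $\Sigma$ in the optical metric, which is the spatial metric divided by $V^2$. Then the background is
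\begin{equation}
d\bar s^2=V^2\big(d\tau^2+d\xi^2\big)+\bar\gamma_{AB}(\xi,x)\,dx^Adx^B\,.
\end{equation}
A prime denotes $\partial_\xi$, and $\nabla$ is the connection on the $(D-2)$-dimensional slices of constant $\tau$ and $\xi$. Components refer to orthonormal frames. We define
\begin{equation}
m=\sqrt{\bar\gamma}\,,\qquad \theta=\tfrac12\bar\gamma^{-1}\bar\gamma'\,,\qquad \vartheta=\tr\theta\,,\qquad \omega=\ln V\,.
\end{equation}
On $\Sigma$ we have $\theta=Vk$ and $\omega'=\partial_\perp V$.

The lines of constant $x$ are paths of light rays, with affine parameter $\int V^2d\xi$. Geodesic deviation gives
\begin{equation}\label{dev}
\theta'=-\theta^2+2\omega'\theta-V^2C\,,\qquad C_{AB}=C_{A\mu B\nu}\,l^\mu l^\nu\,,
\end{equation}
where $l$ is the sum of the unit static velocity and the unit normal, and $\tr C=0$. We will need
\begin{equation}\label{betaS}
\beta=-\frac{\vartheta'}{\vartheta}=\frac{\tr\theta^2}{\vartheta}-2\omega'\,,\qquad
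S=-\theta'-\beta\,\theta\,.
\end{equation}
The tensor $S$ is traceless. On $\Sigma$ it equals the tensor in \eqref{main2}, and $\cE=\vartheta-\beta-\mu$.

For the black hole we take
\begin{equation}\label{ansatz}
ds^2=V^2\Big(f\,d\tau^2+\frac{d\xi^2}{f}\Big)+\gamma_{AB}\,dx^Adx^B\,,
\end{equation}
with the same function $V(\xi,x)$ as in the background. This is a choice of gauge, since the conditions $g_{\xi A}=0$ and $g_{\tau\tau}g_{\xi\xi}=V^4$ are radial equations for the coordinates. The horizon is at $\xi=0$, where $\gamma$ is smooth, $f=0$ and $f'=\mu$. At large $\rho=\mu\xi$ the differences $f-1$ and $\gamma-\bar\gamma$ fall off like $e^{-\rho}$ times powers of $\rho$. These conditions define $\Sigma$.

As in \cite{ESSTT}, we assume symmetry on a sphere $S^{n+1}$ of radius $\cR$. The fields depend arbitrarily on $p$ further coordinates $z^a$, with $p$ fixed and $D=n+p+3$. The redshift, the components of $k$ and of the background curvature, and their normal derivatives are $\Or(1)$. The quantities $K$ and $\mu$ are positive and of order $n$, and $\cE=\Or(1)$, which is the content of \eqref{soap}. We consider both scalings of \cite{ESSTT}:
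\begin{itemize}
\item[(I)] Derivatives along $z^a$ are $\Or(1)$.
\item[(II)] All fields are functions of $\sqrt n\,z^a$. The quantities $\cR$, $V$, $\partial_\perp V$ and the principal curvature along the sphere vary only by $\Or(1/n)$, and displacements of $\Sigma$ are $\Or(1/n)$.
\end{itemize}
An invariant symmetric tensor has components $X_{ab}$ and $X_s\delta_{ij}$, the latter along the sphere. If it is traceless, $X_s$ is smaller than $X_{ab}$ by $1/n$. Its divergence contains $(n+1)(X_{ab}-X_s\delta_{ab})\partial^b\ln\cR$. Hence a divergence counts as $n$ in (I) and as $\sqrt n$ in (II), while $\nabla^2$ counts as $n$ in both.

Estimates on integrals over $\Sigma$ refer to their densities, and we integrate by parts along $\Sigma$ freely.

\subsection{The action}

Let $\Theta=\frac12\gamma^{-1}\gamma'$, and let $R$ be the scalar curvature of $\gamma$. The radial ADM Lagrangian of \eqref{ansatz} has lapse $Vf^{-1/2}$. It equals $\cL+(f\sqrt\gamma\,\tr\Theta)'$, where
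\begin{align}
\cL&=\sqrt\gamma\,\Big[V^2(R-2\Lambda)+2(\nabla V)^2-\tfrac12V^2(\nabla\ln f)^2-f\cQ\Big]\,,\\
\cQ&=\tr\Theta'+\tr\Theta^2-2\omega'\tr\Theta\,.
\end{align}
The free energy $\cF$ is the temperature times the Euclidean action, measured from the background. We define it by switching off the deviation from the background at large $\rho$. The background is a stationary point, so the choice of cutoff has an effect of second order in the deviation, which vanishes in the limit. Total $\xi$-derivatives therefore contribute only at $\xi=0$.

In $16\pi G\cF$ the horizon contributes $-\mu A_H$, where $A_H$ is its area. Subtracting the ADM action of the background outside $\Sigma$ gives $-\int(\cL-\bar\cL)-\int_\Sigma VK$. We must then add this exterior action back. Its Gibbons--Hawking term at $\Sigma$ is $2\int_\Sigma(VK+\partial_\perp V)$. Its bulk term is $-2\int_\Sigma\partial_\perp V$ up to a constant, because the spatial Laplacian of $V$ is $-2\Lambda V/(D-2)$. Thus
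\begin{equation}\label{action}
16\pi G\,\cF=\int_\Sigma VK-\mu A_H-\int_0^\infty\! d\xi\int d^{D-2}x\,\big(\cL-\bar\cL\big)\,,
\end{equation}
up to a constant independent of $\Sigma$, $f$ and $\gamma$.

By \eqref{dev}, $\cQ=0$ when $\gamma=\bar\gamma$. So for every $f$, and in every dimension,
\begin{equation}\label{exact}
\cF[f,\bar\gamma]=F_0+\frac1{32\pi G}\int d\xi\,d^{D-2}x\;m\,V^2(\nabla\ln f)^2\,.
\end{equation}
In particular, $F_0$ is the exact action of any metric \eqref{ansatz} with $\gamma=\bar\gamma$ and $f=f(\xi)$. This answers the question of \cite{DKMMMS} for static membranes. These trial metrics are static counterparts of the Kerr--Schild ansatz of \cite{BDMMS}.

Under a normal displacement $\delta\nu$ we have $\delta K=-\nabla^2\delta\nu-(\tr k^2+R_{\perp\perp})\delta\nu$, where $R_{\perp\perp}$ is a Ricci component of the static slice. The background equations give $VR_{\perp\perp}+\nabla^2V=-K\partial_\perp V$. Therefore
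\begin{equation}\label{varF0}
16\pi G\,\delta F_0=\int_\Sigma K\,\cE\,\delta\nu\,.
\end{equation}

\subsection{Radial equations and the constraint}

Let $E^\mu{}_\nu=G^\mu{}_\nu+\Lambda\delta^\mu{}_\nu$. Varying $f$ and $\gamma$ gives the radial equations $E^\tau{}_\tau=E^\xi{}_\xi$ and $E_{AB}=0$. The first of these, and the traceless part of the second, read
\begin{align}
f\cQ&=\nabla\cdot(V^2\nabla\ln f)\,,\label{ray}\\
\frac{(\sqrt\gamma\,f\,\Theta^A{}_B)'}{\sqrt\gamma}&=V^2\Big(R^A{}_B-\tfrac12\nabla^A\ln f\,\nabla_B\ln f\Big)-2V\nabla^A\nabla_BV+\text{(pure trace)}\,.\label{tens}
\end{align}
When the radial equations hold, only $X=E^\xi{}_\xi$ and $Y_A=E^\xi{}_A$ remain. The Bianchi identity gives
\begin{equation}\label{bianchi}
(\sqrt g\,Y_A)'=2\sqrt g\,X\,\partial_A\omega\,,\qquad
(\sqrt g\,X)'=2\omega'\sqrt g\,X-\partial_A\big(\sqrt g\,V^2Y^A/f\big)\,.
\end{equation}
Smoothness at the horizon implies $Y_A=0$ there. The first equation then makes $Y$ smaller than $X$ by $1/n$, and the second says that $\sqrt g\,X$ is independent of $\xi$ at its lowest order. So $X$ and $Y$ vanish to all orders if $X$ vanishes at $\xi=0$. This last condition is
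\begin{equation}\label{hor}
\mu\tr\Theta=V^2(R-2\Lambda)-2V\nabla^2V\qquad\text{at }\xi=0\,.
\end{equation}
It is the effective equation for $\Sigma$.

\section{Effective theory: next-to-next-to-leading order}\label{sec:NNLO}

\subsection{Solving the radial equations}

Write $\gamma=e^{2\chi}$ as a matrix in a background frame that is parallel along $\xi$, and let $t=\tr\chi$. Then
\begin{equation}\label{Qexp}
\cQ=t''+2\tr(\theta\chi')-2\omega't'+\tr\chi'^2+|[\chi,\theta]|^2+\Or(\chi^3)\,.
\end{equation}
We expand around $\chi=0$ and $f=f_0=1-\phi$, with
\begin{equation}\label{phi}
\phi=(1+\cE\xi)\,\frac{m_0\vartheta_0}{m\,\vartheta}\,,
\end{equation}
where the subscript on $m$ and $\vartheta$ denotes the value on $\Sigma$. This choice has $f_0=0$ and $f_0'=\mu$ at the horizon. From \eqref{betaS},
\begin{equation}\label{lnphi}
-\ln\phi=\rho-\frac{\beta\rho^2}{2\mu}+\Or(n^{-2})\,.
\end{equation}
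Hence $\nabla\ln f_0$ is $\Or(1/n)$ in (I). In (II), where $\beta$ varies by $\Or(1/n)$, it is $\Or(n^{-3/2})$.

Consider the terms of \eqref{action} linear in $\chi$, apart from those in $(\nabla\ln f)^2$. Their bulk part vanishes for $f=1$, since the background is a solution. The boundary terms cancel because $f_0'(0)=\mu$. What remains is
\begin{equation}
\int\Big\{2\tr\big[(m\phi\,\theta)'\chi\big]-\big[(m\phi)''+2(m\phi\,\omega')'\big]t\Big\}=-2\int m\phi\,\tr(J\chi)\,,
\end{equation}
where, using \eqref{betaS} and \eqref{phi},
\begin{equation}\label{J}
J=S-\frac{\tr(\theta S)}{\vartheta}-\frac{\cE}{1+\cE\xi}\Big(\theta-\frac{\tr\theta^2}{\vartheta}\Big)\,.
\end{equation}
Note that $J_{ab}=\Or(1)$ and $J_s=\Or(1/n)$.

Let $f=f_0+\delta f$, and let a hat denote the traceless part of a tensor. At each order we solve for $\hat\chi$, $t$ and $\delta f$, in this sequence.

For $\hat\chi$, eq.~\eqref{tens} is $(mf_0\hat\chi')'=-m\phi\hat J$ at leading order. The radial term is of size $n^2\hat\chi$. The omitted terms have at most one radial derivative, or one divergence, or one Ricci tensor, and are of size $n\chi$, $n\,\delta f$ or $(\nabla\ln f)^2$. The regular, decaying solution is
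\begin{equation}\label{chi0}
\hat\chi=\frac{\psi_1(\rho)}{\mu^2}\big(S-\cE\hat\theta\big)+\Or(n^{-3})\,,\qquad
\psi_j(\rho)\equiv\int_\rho^\infty\frac{s^j\,ds}{e^s-1}\,.
\end{equation}
The tensor $S$ and the profile $\psi_1$ are known from the second-order metrics of \cite{DDMMS,BBD}.

For $t$, eq.~\eqref{ray} gives $t''$ in terms of $\nabla^2\ln f_0$ and $\tr(\theta\hat\chi')$. We integrate it twice from infinity.

For $\delta f$, the trace of $E_{AB}$ gives $(m\,\delta f)''/m$ in terms of $n^2t$, $n\tr(\theta\hat\chi)$, $\nabla^A\nabla^B\chi_{AB}$ and $J_s$. We integrate it twice from the horizon, with $\delta f=\delta f'=0$ there.

These steps give
\begin{equation}\label{orders}
\hat\chi=\Or(n^{-2})\,,\qquad
t,\ \delta f=\Or(n^{-2})\ \text{ in (I)}\,,\qquad
t,\ \delta f=\Or(n^{-3})\ \text{ in (II)}\,.
\end{equation}
Each field feeds back into the earlier equations with a relative factor of at most $1/n$, so the procedure can be iterated. Every step is a quadrature that preserves the required fall-off and leaves no free function. The radial equations thus have a unique formal solution for each $\Sigma$, and it is local on $\Sigma$.

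\subsection{Effective equation}

We now take scaling (I). In the background, the right side of \eqref{hor} equals $\vartheta^2-\tr\theta^2+2\omega'\vartheta=\vartheta(\mu+\cE)$. Its variation follows from
\[
\delta R=2\nabla^A\nabla^B\chi_{AB}-2\nabla^2t-2R^{AB}\chi_{AB}\,.
\]
By \eqref{orders}, only the double divergence is $\Or(1)$. The other terms, the variation of $\nabla^2V$, and the terms quadratic in $\chi$ are at most $\Or(1/n)$. So \eqref{hor} becomes
\begin{equation}\label{hor2}
\vartheta\,\cE=\mu\,t'-2V^2\nabla^A\nabla^B\chi_{AB}+\Or(1/n)\qquad\text{at }\xi=0\,.
\end{equation}
Each of the two terms on the right is $\Or(1)$, and would by itself correct the equation at NNLO. We show that they cancel.

From \eqref{ray} and \eqref{lnphi},
\begin{equation}
t''=-\frac{V^2\nabla^2\beta}{2\mu}\,\frac{\rho^2e^\rho}{(e^\rho-1)^2}+\Or(1/n)\,,\qquad
\mu\,t'(0)=\frac{\zeta_2V^2}{\mu}\nabla^2\beta+\Or(1/n)\,.
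\end{equation}
Since $\psi_1(0)=\zeta_2$, eq.~\eqref{hor2} is
\begin{equation}\label{hor3}
\vartheta\,\cE=\frac{\zeta_2V^2}{\mu^2}\,\nabla^A\Big(\mu\nabla_A\beta-2\nabla^BS_{AB}+2\nabla^B(\cE\hat\theta_{AB})\Big)+\Or(1/n)\,.
\end{equation}

To evaluate the divergence of $S$, start from the momentum constraint of the background,
\begin{equation}
\nabla^B\theta_{AB}=\nabla_A(\vartheta+\omega')-\vartheta\,\nabla_A\omega\,.
\end{equation}
Differentiate it in $\xi$ using
\[
(\nabla_B\theta^B{}_A)'=\nabla_B\theta'^B{}_A+\theta^B{}_A\nabla_B\vartheta-\tfrac12\nabla_A\tr\theta^2\,,
\]
and substitute \eqref{betaS}. The result is the exact identity
\begin{equation}\label{divS}
\nabla\cdot S=\tfrac12\vartheta\,\nabla\beta-\big(\tfrac12\beta+\omega'\big)\nabla\vartheta+\theta\cdot\nabla(\vartheta-\beta)-\beta\,\nabla\omega'-\nabla\omega''\,.
\end{equation}
On $\Sigma$ we have $\vartheta=\mu+\Or(1)$, so $2\nabla\cdot S=\mu\nabla\beta+\Or(1)$. The first two terms of \eqref{hor3} therefore add up to $\Or(1/n)$. The third is $\Or(\cE)$, which is smaller than the left side by $1/n$. We conclude that $\cE=\Or(n^{-2})$, which is \eqref{main1}.

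Conversely, \eqref{hor} is the only condition on $\Sigma$. Any surface that satisfies it to a given order yields, through \eqref{ansatz}, \eqref{phi} and \eqref{chi0}, a black hole solution to the corresponding order.

\subsection{Simple solutions}

For a sphere of radius $r$ in global AdS, with $V^2=1+r^2/\ell^2$, the equation $\cE=0$ gives
\[
2\kappa=\frac{D-3}{r}+\frac{(D-1)\,r}{\ell^2}\,.
\]
This is the exact surface gravity, as found in \cite{DKMMMS}. Here $S=0$ and $\phi$ depends only on $\xi$, so the trial metric is itself the solution. The same is true of uniform black branes in flat space.

For the black droplets of \cite{ESSTT}, take a surface $r(z)$ in Poincar\'e AdS, with $V=\ell/z$ and $r_z=dr/dz$. The eigenvalues of $\theta$ are
\begin{equation}
\theta_s=\frac{z+r\,r_z}{z\,r\sqrt{1+r_z^2}}\,,\qquad
\theta_z=\frac{r_z}{z\sqrt{1+r_z^2}}-\frac{r_{zz}}{(1+r_z^2)^{3/2}}\,.
\end{equation}
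The leading equation is $n\theta_s=2\kappa$. Through NNLO it becomes
\begin{equation}
\frac{(n+1)\,\theta_s\,(n\theta_s+2\theta_z)}{(n+1)\theta_s+\theta_z}+\frac{2r_z}{z\sqrt{1+r_z^2}}=2\kappa\,.
\end{equation}

\section{Effective theory: higher orders}\label{sec:higher}

From now on we use scaling (II). Following \cite{ELMST}, we call a term of order $n^{-j}$ in the free energy density $j$NLO. In this counting the black string equation of \cite{ESSTT} is the leading one.

\subsection{Free energy at 3NLO}

Let $F[\Sigma]$ be the value of \eqref{action} on the solution of the radial equations. Its stationary points are the solutions of \eqref{hor}. To see this, move $\Sigma$ by $\delta\nu$. The action changes only through the residuals $X$ and $Y$. The change consists of their flux at large $\rho$, contracted with the displacement, and of a term $\int\sqrt g\,X\,\delta\omega$ from the change of $V$ at fixed $(\xi,x)$. By \eqref{bianchi}, the flux of $X$ is its value on the horizon at leading order, and the other contributions are smaller by at least $1/n$. Hence $\delta F/\delta\nu$ is a non-zero multiple of $(1+\Or(1/n))X|_{\xi=0}$. The operator in parentheses is invertible as a series.

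Now insert \eqref{orders} in the action. The terms $\tr(J\chi)$ and $\tr\chi'^2$ are $\Or(n^{-2})$. All other terms in the integrand are $\Or(n^{-3})$ or smaller. The radial integral supplies one more factor $1/n$. Therefore $F-F_0=\Or(n^{-3})$, even when $\cE\neq0$.

It follows that we may set $\cE=0$ in computing the corrections. The terms that this removes have the form $n^{-3}\int_\Sigma\cE\,W$, with $W$ local and $\Or(1)$. By \eqref{varF0}, they are cancelled by the displacement $\delta\nu=-n^{-3}W/K$. This is $n^{-3}$ times the natural size of displacements in (II). The new terms that it generates, through the second variation of $F_0$ and the first variation of the corrections, are thus $\Or(n^{-6})$. In \eqref{main2} and \eqref{main3}, $\Sigma$ is the surface after this local displacement of order $n^{-4}$. The free energy of solutions is unaffected by it.

With $\cE=0$ and \eqref{chi0}, the leading correction to the density is
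\begin{equation}
\int d\xi\,\Big[(e^\rho-1)\tr\chi'^2-2\tr(S\chi)\Big]
=-\frac{\tr S^2}{\mu^3}\int_0^\infty\frac{\rho^2\,d\rho}{e^\rho-1}
=-\frac{2\zeta_3}{\mu^3}\tr S^2\,.
\end{equation}
This establishes \eqref{main2}.

\subsection{Flat backgrounds: the quadratic action}

Now let the background be flat, with $V=1$, and let $K-\kb=\mu$. The frame on the slice at $\xi$ is $(1+\xi k)$ times the frame on $\Sigma$, and $\theta=k(1+\xi k)^{-1}$. By the Codazzi equation, the connection one-forms in this frame do not depend on $\xi$. The covariant derivative on that slice is therefore $(1+\xi k)^{-1}_{AB}\nabla_B$, with $\nabla_B$ the derivative on $\Sigma$.

We use the following quantities on $\Sigma$:
\begin{equation}\label{defs}
\begin{gathered}
S=k^2-\kb k\,,\qquad T=S\big(\tfrac12\kb-k\big)\,,\qquad \sigma=\tr(kS)\,,\\
v=\nabla\cdot S\,,\qquad w=\nabla\cdot(kS)\,,\qquad q=\nabla\cdot v/\mu\,,\\
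\cG=(\kb\,\delta_{CD}-k_{CD})\,\nabla_CS_{AB}\nabla_DS_{AB}\,,\qquad U=4\kb\,v^2-8\,v\cdot w\,.
\end{gathered}
\end{equation}
Here $\sigma$ and $q$ are $\Or(1)$, $v$ and $w$ are $\Or(\sqrt n)$, and $\nabla K=\nabla\kb=\Or(n^{-1/2})$.

Eq.~\eqref{divS} gives, exactly,
\begin{equation}\label{vexact}
v=\tfrac12\mu\,\nabla\kb\,.
\end{equation}
At leading order the Codazzi equation gives $\nabla\cdot k^2=v$ and $\nabla\cdot k^3=kv+\frac13\nabla\tr k^3$. Also $\tr k^3=\sigma+\kb^2K$. Hence, at leading order,
\begin{equation}\label{wids}
w_B=k_{AC}\nabla_CS_{AB}\,,\qquad
w=kv+\tfrac13\big(\nabla\sigma+\kb v\big)\,,\qquad
\nabla\cdot\nabla^2S=\nabla^2v+\mu\,w\,.
\end{equation}
The last relation follows by commuting derivatives. Only the Ricci tensor $R_{AB}\simeq\mu k_{AB}$ is large enough to contribute, and the terms with its derivatives cancel by the Codazzi equation.

For the radial dependence we use the matrix identity
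\[
(1+\kb\xi)\,\theta=k-\xi S(1+\xi k)^{-1}\,.
\]
Its trace gives $(1+\kb\xi)\vartheta=K+\xi^2\sigma+\Or(\xi^3)$. In terms of the coordinate
\begin{equation}
\varrho=\frac{\mu}{\kb}\ln(1+\kb\xi)\,,
\end{equation}
eq.~\eqref{phi} then yields
\begin{equation}\label{radial}
-\ln\phi=\varrho+\sigma\Big(\frac{\xi^2}{\mu}+\frac{\xi^3}{3}\Big)+\Or(n^{-4})\,,\qquad
m\,d\xi=m_0\,e^\varrho(1+\kb\xi)^2\,\frac{d\varrho}{\mu}\,\big(1+\Or(n^{-3})\big)\,.
\end{equation}

To reach 5NLO we need the integrand of \eqref{action} through $n^{-4}$. We use \eqref{Qexp} together with the standard second variation, valid up to a divergence,
\begin{multline}
\sqrt\gamma R=m\Big[e^t\big(\bar R-2\bar R^{AB}\chi_{AB}\big)-|\nabla\chi|^2+2|\nabla\cdot\chi|^2-2\nabla t\cdot(\nabla\cdot\chi)\\
+|\nabla t|^2+2\bar R_{ACBD}\chi^{AB}\chi^{CD}+\Or(\chi^3)\Big]\,.
\end{multline}
The Gauss equation expresses the curvatures through $\theta$. By \eqref{orders}, the following terms are $\Or(n^{-5})$ and can be dropped:
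\begin{itemize}
\item all terms cubic in $\chi$, $t$ and $\delta f$, the largest being $t\tr\chi'^2$, $\delta f\tr\chi'^2$, $\chi(\nabla\chi)^2$ and $\bar R^{AB}(\chi^3)_{AB}$;
\item the terms $|\nabla t|^2$, $t'^2/(D-2)$, $|\nabla\delta f|^2$ and $\chi(\nabla\ln f_0)^2$.
\end{itemize}
The commutator in \eqref{Qexp} can be dropped too, since the leading solution \eqref{chi0} commutes with $\theta$. Writing $\chi$ for the traceless part from here on, we are left with
\begin{equation}\label{quad}
16\pi G\,(\cF-F_0)=\int m\,\big(\cL_1+\cL_2+\cL_3+\cL_4\big)-\frac\mu2\int_\Sigma t^2\,,
\end{equation}
where
\begin{align}
\cL_1&=f_0\tr\chi'^2-2\phi\tr\big(S(\xi)\chi\big)\,,\\
\cL_2&=|\nabla\chi|^2-2|\nabla\cdot\chi|^2+2\tr(\theta\chi\theta\chi)-2(\tr\theta\chi)^2\,,\\
\cL_3&=\tfrac12(\nabla\ln f_0)^2\,,\\
\cL_4&=\delta f\Big(t''+2\tr\theta\chi'-\frac{\nabla^2\ln f_0}{f_0}\Big)+f_0\,t\,\big(t''+2\tr\theta\chi'\big)-\tfrac12\mu^2t^2\notag\\
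&\quad+2t\Big(\mu\tr k\chi-\nabla^A\nabla^B\chi_{AB}+\frac{\phi\,\sigma}{\mu}\Big)\,.
\end{align}
The derivatives in these expressions are those of the slice at $\xi$. The term $\cL_1$ starts at 3NLO, $\cL_2$ and $\cL_3$ start at 4NLO, and $\cL_4$ starts at 5NLO.

\subsection{Integrating out the radial dependence}

We extremize $\cL_1$ and treat the rest as a perturbation. Each $\Delta$ below is a contribution to the density on $\Sigma$. The radial integrals are in appendix~\ref{app:rad}.

\paragraph{The radial term.}
Since $m\phi\,S(\xi)=-(m\phi\,\theta)'$, the equation for $\chi$ integrates to
\[
\partial_\varrho\chi=-\frac{Z}{\mu(e^\varrho-1)}\,,\qquad Z=k-\frac{m\phi\,\theta}{m_0}\,.
\]
To the required order,
\begin{equation}
Z=\frac{\xi S}{1+\xi k}+\frac{\xi^2\sigma}{\mu}k
=\frac{\varrho}{\mu}S+\frac{\varrho^2}{\mu^2}\Big(T+\frac{\sigma}{\mu}k\Big)+\frac{\varrho^3}{\mu^3}S\Big(\frac{\kb^2}{6}-\kb k+k^2\Big)\,.
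\end{equation}
The extremum is $-\mu^{-1}\int d\varrho\,\tr Z^2/(e^\varrho-1)$, that is,
\begin{equation}
\Delta_1=-\frac{2\zeta_3}{\mu^3}\tr S^2-\frac{12\zeta_4}{\mu^5}\big(\mu\tr ST+\sigma^2\big)-\frac{2\zeta_5}{\mu^5}\tr\big[S^2(7\kb^2-36\kb k+36k^2)\big]\,.
\end{equation}
The extremizer is $\chi=\mu^{-2}(\psi_1S+\psi_2T/\mu)+\Or(n^{-4})$.

\paragraph{Gradients of $\chi$, first order.}
We evaluate $\cL_2$ on this solution. Three sources of relative corrections $1/n$ must be kept: the term $\psi_2T$, the factor $1+2\kb\varrho/\mu$ in the measure, and the factor $1-k\varrho/\mu$ in each derivative. The gradient of $\varrho$ at fixed $\xi$ enters only at relative order $n^{-2}$. Using \eqref{wids} and $\nabla\cdot T=\frac12\kb v-w$, we find
\begin{align}
\Delta_2&=\frac{6\zeta_4}{\mu^5}\Big(|\nabla S|^2-2v^2+2\tr k^2S^2-2\sigma^2\Big)
+\frac{36\zeta_5-12\zeta_4}{\mu^6}\Big(\cG-2\kb v^2+2v\cdot w\Big)\notag\\
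&\quad+\frac{40\zeta_5}{\mu^6}\Big(\nabla S\cdot\nabla T-\kb v^2+2v\cdot w\Big)\,.
\end{align}
The three coefficients come from $\int e^\varrho\psi_1^2$, $\,2\int\varrho\,e^\varrho\psi_1^2$ and $2\int e^\varrho\psi_1\psi_2$.

\paragraph{Gradients of $\chi$, second order.}
The gradient terms give $\chi$ a source proportional to $e^\varrho\psi_1(\nabla^2S-2\nabla v)$. The tensor $\nabla v$ is symmetric by \eqref{vexact}, and removing its trace changes the square of the source only at relative order $1/n$. Solving the radial equation as for $\Delta_1$, we obtain
\begin{equation}
\Delta_2'=-\frac{|\nabla^2S-2\nabla v|^2}{\mu^7}\int_0^\infty\frac{d\varrho}{e^\varrho-1}\Big(\int_0^\varrho e^s\psi_1\,ds\Big)^2
=-\frac{6\zeta_4+12\zeta_5}{\mu^7}\Big(|\nabla^2S|^2+4\mu\,v\cdot w\Big)\,.
\end{equation}
In the last step we integrated by parts and used the third relation in \eqref{wids}.

\paragraph{Gradients of $f$.}
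Differentiating \eqref{radial} at fixed $\xi$ and using \eqref{vexact} and \eqref{wids} gives
\begin{equation}
\nabla\ln f_0=-\frac{\varrho^2}{\mu^2(e^\varrho-1)}\Big[v-\frac{\nabla\sigma}{\mu}-\frac{\varrho}{\mu}(w-kv)\Big]\,,
\end{equation}
with $\nabla$ the derivative on $\Sigma$. The term $v\cdot kv$ cancels against the correction to the derivative, and
\begin{equation}
\Delta_3=\frac{12\zeta_4}{\mu^5}\big(v^2+2\sigma q\big)+\frac{120\zeta_5}{\mu^6}\big(\kb v^2-v\cdot w\big)\,.
\end{equation}
Here we replaced $v\cdot\nabla\sigma$ by $-\mu\sigma q$.

\paragraph{The trace.}
In $\cL_4$ only the leading $\chi$ is needed, and $\delta f$ is a Lagrange multiplier. Set $t=h/\mu^3$ and let a dot denote $\partial_\varrho$. The constraint and its first integral are
\begin{equation}
\ddot h=\frac{2\sigma\varrho}{e^\varrho-1}-\frac{q\,\varrho^2e^\varrho}{(e^\varrho-1)^2}\,,\qquad
\dot h=\frac{q\,\varrho^2}{e^\varrho-1}-2(\sigma-q)\psi_1\,.
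\end{equation}
With these, $\cL_4$ and the boundary term in \eqref{quad} give
\[
\mu^5\Delta_4=\int d\varrho\,\Big(-e^\varrho h\dot h-\tfrac12e^\varrho h^2+2\sigma h\Big)-\tfrac12h(0)^2\,.
\]
All terms quadratic in $h$ cancel after an integration by parts. Since $\int h=-\int\varrho\,\dot h$, we get
\begin{equation}
\Delta_4=\frac{12\zeta_4}{\mu^5}\,\sigma(\sigma-2q)\,.
\end{equation}

\subsection{Effective free energy at 5NLO}

In the sum $\Delta_1+\Delta_2+\Delta_2'+\Delta_3+\Delta_4$, the terms $v^2/\mu^5$ and $\sigma q/\mu^5$ cancel. The result is \eqref{main3}, with
\begin{align}
\cA&=|\nabla S|^2-2\mu\tr ST+2\tr k^2S^2-2\sigma^2+\frac{U-2\cG}{\mu}-\frac{|\nabla^2S|^2}{\mu^2}\,,\label{Afinal}\\
\cB&=-\tr\big[S^2(7\kb^2-36\kb k+36k^2)\big]+\frac{U+18\,\cG+20\,\nabla S\cdot\nabla T}{\mu}-\frac{6|\nabla^2S|^2}{\mu^2}\,.\label{Bfinal}
\end{align}
The notation is that of \eqref{defs}. The first two terms of $\cA$ are $\Or(n)$ and make up the 4NLO correction. All the others are $\Or(1)$. The effective equation is $\delta F/\delta\nu=0$.

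Bent black branes provide a test. Take a tube of unit radius, with $\mu=n$, around a slightly curved minimal surface. To first order in the curvature, $S$ lies along the directions with $k=0$, has no divergence, and is an $\ell=1$ harmonic on the sphere. So $-\nabla^2S=(n+1)S$, which gives $\cA\to0$ and $\cB\to-3\tr S^2$. The corrections in \eqref{main3} add up to $-\frac12(\Xi-1)\tr S^2$, with
\[
\Xi=1+\frac{4\zeta_3}{n^3}+\frac{12\zeta_5}{n^5}+\Or(n^{-6})\,.
\]
This is the expansion of
\begin{equation}
\frac{n\tan(\pi/n)}{\pi}\,\frac{\Gamma(1+1/n)^4}{\Gamma(1+2/n)^2}\,,
\end{equation}
the transcendental factor in the Young modulus of black branes, which is known exactly in $n$ \cite{Young}.

\section{Non-uniform black strings}\label{sec:nubs}

Take $p=1$ and $\mu=n$, so that the uniform string has unit radius, and measure $F$ in units of $\Omega_{n+1}/16\pi G$. For a profile $r(z)$,
\begin{equation}
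F_0=\int dz\,\Big[(n+1)r^n\big(1+r_z\arctan r_z\big)-n\,r^{n+1}\sqrt{1+r_z^2}\Big]\,.
\end{equation}
The first integral is the tension $\cT\equiv e^{-H}$. Define
\[
r_z=\sinh\lambda\,,\qquad x=k_s=\frac1{r\cosh\lambda}\,,\qquad y=(n+1)x-n\,.
\]
Then $\cT=r^{n+2}xy$, or
\begin{equation}\label{orbit}
H=(n+2)\ln\cosh\lambda+(n+1)\ln x-\ln y\,.
\end{equation}
The uniform string is the minimum $H=0$, at $\lambda=0$ and $y=1$. Non-uniform strings are the closed orbits around it. At large $n$ this system is the Toda oscillator noted in \cite{ST}. On any orbit, $\cE=0$ gives
\begin{equation}\label{kz}
k_z=\frac{n\,x\,(1-y)}{n+2y}\,,\qquad \kb=y+k_z\,,\qquad S_{zz}=-y\,k_z\,,\qquad S_s=\frac{y\,k_z}{n+1}\,.
\end{equation}

The period $L$ is minus the derivative of $F-\cT L$ with respect to $\cT$. A small correction $\Delta F$ therefore changes it, at fixed tension, by
\begin{equation}\label{dL}
\Delta L=e^H\,\frac{d\,\Delta F}{dH}\,,
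\end{equation}
where $\Delta F$ is evaluated on the orbit \eqref{orbit}. Second-order effects are $\Or(n^{-6})$. This gives the whole branch through 5NLO by quadratures.

Near the uniform string we write
\begin{equation}
L=\frac{2\pi}{k_{\rm GL}}\Big(1+\frac{\alpha}{12}H+\Or(H^2)\Big)\,.
\end{equation}
Appendix~\ref{app:string} shows that $F_0$ alone gives
\begin{equation}\label{zeroth}
L_0\equiv L(0)=2\pi\sqrt{\frac{n+2}{n(n+1)}}\,,\qquad
\alpha_0=\frac{1}{n(n+1)}\Big(n^2-8n-2+\frac6{n+2}\Big)\,.
\end{equation}
It also shows that over one period, through order $H^2$ and to the order in $1/n$ that we need,
\begin{align}
\int\tr S^2&=\frac{n}{n+2}L_0\cT\Big[H+\Big(\frac{25}{12}+\frac1{4n}+\frac{163}{12n^2}\Big)\frac{H^2}2\Big]\,,\label{intS}\\
\int\cA&=-(2n+1)L_0\cT H^2\,,\qquad
\int\cB=L_0\cT\Big[19H+\frac{883}{12}\,\frac{H^2}{2}\Big]\,.\label{intAB}
\end{align}
Inserting these in \eqref{dL}, we find
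\begin{equation}\label{kGL}
k_{\rm GL}^2=\frac{n(n+1)}{n+2}\Big[1+\frac{4\zeta_3}{n^2(n+2)}-\frac{76\zeta_5}{n^5}+\Or(n^{-6})\Big]
\end{equation}
and
\begin{equation}\label{alpha}
\alpha=\alpha_0-\frac{24\zeta_3}{n^3}\Big(1-\frac1n+\frac{15}{n^2}\Big)-\frac{144\zeta_4}{n^4}\Big(2+\frac1n\Big)+\frac{1272\,\zeta_5}{n^5}+\Or(n^{-6})\,.
\end{equation}

The expansion of \eqref{kGL} is
\begin{multline}
\frac{k_{\rm GL}}{\sqrt n}=1-\frac1{2n}+\frac7{8n^2}+\Big(2\zeta_3-\frac{25}{16}\Big)\frac1{n^3}+\Big(\frac{363}{128}-5\zeta_3\Big)\frac1{n^4}\\
+\Big(\frac{47}{4}\zeta_3-38\zeta_5-\frac{1335}{256}\Big)\frac1{n^5}+\Or(n^{-6})\,.
\end{multline}
The first line is the known 4NLO result \cite{EST,ELMST}. In appendix~\ref{app:GL} we confirm the second line by solving the linearized Einstein equations directly.

The coefficient $\alpha$ tests the non-linear terms. Scaling gives the mass as $M=(n+2)F-L\cT$. At fixed circle length, then,
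\begin{equation}
\delta\ln\kappa=\frac{\alpha}{12}H\,,\qquad
\delta\ln M=-\frac n{12}\Big(\alpha-\frac{12}{n(n+1)}\Big)H\,.
\end{equation}
Eliminating the amplitude from eqs.~(3.12), (3.16), (3.18) and (3.19) of \cite{ELMST} gives
\[
\alpha=1-\frac9n+\frac7{n^2}-\frac{1+24\zeta_3}{n^3}+\Or(n^{-4})\,,
\]
in agreement with \eqref{alpha}. We have not compared the $n^{-4}$ term with the 4NLO expressions of that paper. The $n^{-5}$ term is new.

With \eqref{alpha}, $\delta M$ changes sign between $n=9$ and $n=10$. This agrees with the critical dimension $13<D_*<14$ found numerically by Sorkin \cite{Sorkin}. The series is expected to be only asymptotic, so we do not quote a more precise value.

\section{Outlook}\label{sec:outlook}

The accuracy of the simple functional \eqref{F0} now has an explanation. It is the action of a metric that is wrong only at order $1/n^2$, and the action is stationary. For the same reason, a quadratic action was enough to reach 5NLO. Cubic terms first enter at 6NLO.

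Several things remain open. In scaling (I) we have stopped at NNLO. There the divergences are larger, and the estimates of sec.~\ref{sec:higher} do not carry over without further work. In curved backgrounds we have not computed the 4NLO and 5NLO terms. We have also treated only static, neutral horizons. A functional like \eqref{F0} exists for rotating membranes \cite{DKMMMS}, and an identity like \eqref{exact} for it would open the way to their higher-order corrections.

\appendix

\section{Radial integrals}\label{app:rad}

All integrals run over $0<\rho<\infty$. Expanding in powers of $e^{-\rho}$ and integrating by parts,
\begin{equation}
\int\frac{\rho^j}{e^\rho-1}=j!\,\zeta_{j+1}\,,\qquad
\int\frac{\rho^je^\rho}{(e^\rho-1)^2}=j!\,\zeta_j\,,\qquad
\int\rho^l\psi_j=\frac{(j+l+1)!}{l+1}\,\zeta_{j+l+2}\,.
\end{equation}
Taking $e^\rho-1$ as the primitive of $e^\rho$ gives $\int e^\rho\psi_i\psi_j=\int(\rho^i\psi_j+\rho^j\psi_i)$. Thus
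\begin{equation}
\int e^\rho\psi_1^2=6\zeta_4\,,\qquad \int e^\rho\psi_1\psi_2=20\zeta_5\,.
\end{equation}
We need one double sum. Since $\psi_1=\sum_{a\ge1}e^{-a\rho}(\rho/a+1/a^2)$,
\begin{equation}\label{euler}
\int\frac{\rho^2\psi_1}{e^\rho-1}=\sum_{b>a\ge1}\Big(\frac{6}{b^4a}+\frac{2}{b^3a^2}\Big)=6\zeta(4,1)+2\zeta(3,2)=\zeta_5\,.
\end{equation}
Here we used Euler's values $\zeta(4,1)=2\zeta_5-\zeta_2\zeta_3$ and $\zeta(3,2)=3\zeta_2\zeta_3-\frac{11}2\zeta_5$. Integration by parts then gives $\int\psi_1^2=2\zeta_5$ and
\begin{equation}
\int\rho\,e^\rho\psi_1^2=2\int(\rho^2-\rho)\psi_1+2\zeta_5=18\zeta_5-6\zeta_4\,.
\end{equation}
Finally, $\int_0^\rho e^s\psi_1\,ds=(e^\rho-1)\psi_1+\rho^2/2$. The integral in $\Delta_2'$ is therefore
\[
(6\zeta_4-2\zeta_5)+8\zeta_5+6\zeta_5=6\zeta_4+12\zeta_5\,.
\]

\section{Integrals along the black string}\label{app:string}

Let $s$ be arc length along the profile. The Codazzi equation and \eqref{kz} give
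\begin{equation}
\frac{dy}{ds}=-u\,x\sinh\lambda\,,\qquad u\equiv\frac{(n+2)(n+y)\,y}{n+2y}\,.
\end{equation}
We also have $d\ln r/ds=x\sinh\lambda$ and $k_z\,ds=-d\lambda/\cosh\lambda$. The area element is $r^{n+1}ds=\cT\cosh\lambda\,ds/y$.

Define
\[
g=y\,k_z\,,\qquad e=y-\frac{n\,k_z+2x}{n+2}\,,\qquad c=\frac{n+2}{n+1}\,.
\]
Then $\tr S^2=c\,g^2$ and $2\tr ST=c\,g^2e$, while
\[
|\nabla S|^2=c\,x^2\sinh^2\!\lambda\,\big[u^2g_y^2+2(n+2)g^2\big]\,.
\]
By Stokes' theorem, the integrals over a period become integrals over the interior of the orbit in the $(\lambda,y)$ plane:
\begin{align}
L&=(n+2)\frac{d}{dH}\iint\frac{1}{u\,x\cosh^2\lambda}\,,\qquad
\int\tr S^2=-c\,\cT\iint g_y\,,\label{stokes1}\\
\int\big(|\nabla S|^2-2\mu\tr ST\big)&=c\,\cT\iint\Big\{\frac{x\cosh2\lambda}{u\,y}\big[u^2g_y^2+2(n+2)g^2\big]+n\,(g\,e)_y\Big\}\,.\label{stokes2}
\end{align}

The function \eqref{orbit} is a sum of a function of $\lambda$ and a function of $\eta=y-1$. We bring each to quadratic form by Lagrange inversion. For an integrand $b_0+b_1\eta+b_2\eta^2+b_\lambda\lambda^2+\dots$ the double integral is then
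\begin{equation}\label{area}
\frac{L_0}{c}\Big\{b_0H+\frac{H^2}2\Big[\frac{n+1}{n}b_2+\frac{n+2}{n}b_1+\frac{n^2+13n+13}{12n(n+1)}b_0+\frac{b_0+4b_\lambda}{4(n+2)}\Big]+\Or(H^3)\Big\}\,,
\end{equation}
with $L_0$ as in \eqref{zeroth}. Applied to \eqref{stokes1}, this gives \eqref{zeroth} and \eqref{intS}.

Up to terms of order $1/n$, the integrand in \eqref{stokes2} is
\[
1+(10-2n)\eta+(12-2n)\eta^2+2n\lambda^2+\dots
\]
Hence
\begin{equation}\label{A0}
\int\big(|\nabla S|^2-2\mu\tr ST\big)=L_0\cT\Big[H+\Big(18+\frac1{12}-4n\Big)\frac{H^2}2\Big]\,.
\end{equation}

The remaining terms of $\cA$ and $\cB$ are needed only at leading order. There $\kb=1$, $k_z=1-y$, and the area element is $\cT dz/y$. Let $Q=\ln y$, and let a dot denote $n^{-1/2}\partial_z$. Then $\ddot Q=1-y$ and $H=\frac12\dot Q^2+y-1-Q$. The components along $z$ are
\begin{equation}
\begin{gathered}
S=y^2-y\,,\qquad T=S\,(y-\tfrac12)\,,\qquad \sigma=y^2(1-y)\,,\qquad v=\sqrt n\,y^2\dot Q\,,\\
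w=2(1-y)\,v\,,\qquad \nabla^2S=n\big[2y^2\dot Q^2+y(2y-1)(1-y)\big]\,.
\end{gathered}
\end{equation}

Let $\cJ$ denote integration over $H$ from $0$. Differentiating in $H$ shows that
\[
\oint y^j\dot Q^2dz=\cJ\oint y^jdz\,,\qquad \oint y^j\dot Q^4dz=3\cJ^2\oint y^jdz\,.
\]
The integral of the second derivative of $y^j$ over a period vanishes. This gives $\oint y^{j+1}dz=(1+j\cJ)\oint y^jdz$, and $\oint y\,dz=L$. Each integral is therefore $\cT$ times a polynomial in $\cJ$ acting on $L=L_0(1+H/12+\dots)$. Through $\cJ^2$ the polynomials are
\begin{equation}
\begin{array}{ll|ll}
\tr S^2 & \cJ+2\cJ^2 & U/\mu & 4\cJ+60\cJ^2\\
\tr kS^2 & -5\cJ^2 & \cG/\mu & \cJ+13\cJ^2\\
\tr k^2S^2 & 3\cJ^2 & \nabla S\cdot\nabla T/\mu & \frac12\cJ+13\cJ^2\\
\sigma^2 & \cJ+15\cJ^2 & |\nabla^2S|^2/\mu^2 & \cJ+30\cJ^2
\end{array}
\end{equation}
The remaining terms of $\cA$ sum to $-\cJ-20\cJ^2$, and those of $\cB$ sum to $19\cJ+72\cJ^2$. Together with \eqref{A0} this gives \eqref{intAB}.

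\section{Another derivation of the Gregory--Laflamme wavenumber}\label{app:GL}

Here we obtain \eqref{kGL} without the effective action. In this appendix $k$ is the wavenumber and $r=1+\xi$. Perturb the uniform string in the gauge \eqref{ansatz}:
\[
f=1-r^{-n}+\delta f\cos kz\,,\qquad
\gamma=(1+2a\cos kz)\,dz^2+(r+b\cos kz)^2d\Omega_{n+1}\,,
\]
with $b(1)=1$. The $zz$ and $\xi z$ Ricci equations and \eqref{ray} become
\begin{equation}
\begin{gathered}
\big[(r^{n+1}-r)a'\big]'=(n+1)k^2r^nb\,,\qquad
(r^{n+1}\delta f)'=-2(n+1)(r^n-1)\,b'\,,\\
a''+\frac{n+1}{r}\,b''=-\frac{k^2\,\delta f}{f^2}\,.
\end{gathered}
\end{equation}
The constraint \eqref{hor} gives $k^2=n\,(1+b'(1))$.

Integrate the first two equations from the horizon and substitute in the third. The result is
\[
(n+1)\,b''=-k^2r\Big(B'-\frac{n+2}n\,b'\Big)\,,
\]
where
\begin{equation}\label{Bdef}
(r^n-1)B=\frac1r\int_1^r\big[b-s(s^n-1)b'\big]ds+\frac{2(n+1)}n\int_1^r(s^n-1)\,b'\,ds\,.
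\end{equation}
Define
\[
\Upsilon=\frac{(n+2)\,k^2}{n(n+1)}\,,\qquad \cI(r)=\int_r^\infty\Big(B+\frac{n+2}n\,s\,b'\Big)ds\,.
\]
One integration from infinity gives
\begin{equation}\label{bprime}
\frac{n+2}{n}\,b'=-\Upsilon\,(rB+\cI)\,,\qquad \cI'=(\Upsilon r^2-1)B+\Upsilon r\,\cI\,.
\end{equation}
Since $B(1)=1/n$, the constraint becomes
\begin{equation}\label{Ups}
\frac1\Upsilon=1+\frac{n}{n+2}\,\cI(1)\,,\qquad
\cI(1)=-\int_1^\infty(\Upsilon r^2-1)\,e^{-\Upsilon(r^2-1)/2}\,B\,dr\,.
\end{equation}

Now set $\rho=n\ln r$. At lowest order $nB=\rho/(e^\rho-1)$, so $\cI=\Or(n^{-3})$ and $\Upsilon=1+4\zeta_3/n^3+\dots$. We may then use $b'=-nrB/(n+2)$ in \eqref{Bdef}, and iterating twice gives
\begin{equation}
nB=\frac1{e^\rho-1}\Big[\rho-\frac{\rho^2}n-\frac1{n^2}\Big(\frac{\rho^3}3+\int_0^\rho\frac{(\rho-s)\,s\,ds}{e^s-1}\Big)+\Or(n^{-3})\Big]\,.
\end{equation}
The weight in \eqref{Ups} is
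\begin{equation}
r\,(\Upsilon r^2-1)\,e^{-\Upsilon(r^2-1)/2}=\frac{2\rho}n+\frac{2\rho^2}{n^2}+\frac{4\zeta_3-\frac23\rho^3}{n^3}+\Or(n^{-4})\,.
\end{equation}
By \eqref{euler}, the nested integral that appears in the product is
\[
\int\frac{\rho\,(\psi_2-\rho\psi_1)}{e^\rho-1}=2\zeta_2\zeta_3-2\zeta_5\,.
\]
The terms of order $n^{-4}$ in $\cI(1)$ cancel, and
\begin{equation}
\cI(1)=-\frac{4\zeta_3}{n^3}-\frac{-80\zeta_5+4\zeta_2\zeta_3-2(2\zeta_2\zeta_3-2\zeta_5)}{n^5}
=-\frac{4\zeta_3}{n^3}+\frac{76\zeta_5}{n^5}\,,
\end{equation}
up to $\Or(n^{-6})$. With \eqref{Ups} this reproduces \eqref{kGL}.

\begin{thebibliography}{99}

\bibitem{ESSTT} R.~Emparan, T.~Shiromizu, R.~Suzuki, K.~Tanabe and T.~Tanaka, ``Effective theory of black holes in the $1/D$ expansion,'' arXiv:1504.06489.

\bibitem{BDMMS} S.~Bhattacharyya, A.~De, S.~Minwalla, R.~Mohan and A.~Saha, ``A membrane paradigm at large $D$,'' arXiv:1504.06613.

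\bibitem{DDMMS} Y.~Dandekar, A.~De, S.~Mazumdar, S.~Minwalla and A.~Saha, ``The large $D$ black hole membrane paradigm at first subleading order,'' arXiv:1607.06475.

\bibitem{BBD} S.~Bhattacharyya, P.~Biswas and Y.~Dandekar, ``Black holes in presence of cosmological constant: second order in $1/D$,'' arXiv:1805.00284.

\bibitem{HKM} S.~Halder, M.~Kurian and M.~Mandlik, ``A fluid dual to large $D$ membrane paradigm at first subleading order,'' arXiv:2609.15512.

\bibitem{ST} R.~Suzuki and K.~Tanabe, ``Non-uniform black strings and the critical dimension in the $1/D$ expansion,'' arXiv:1506.01890.

\bibitem{ELMST} R.~Emparan, R.~Luna, M.~Mart\'inez, R.~Suzuki and K.~Tanabe, ``Phases and stability of non-uniform black strings,'' arXiv:1802.08191.

\bibitem{LLS} D.~Licht, R.~Luna and R.~Suzuki, ``Lattice black branes at large $D$,'' arXiv:2201.11687.

\bibitem{LSW} D.~Licht, R.~Suzuki and B.~Way, ``The large $D$ effective theory of black strings in AdS,'' arXiv:2211.04333.

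\bibitem{DKMMMS} Y.~Dandekar, S.~Kundu, S.~Mazumdar, S.~Minwalla, A.~Mishra and A.~Saha, ``An action for and hydrodynamics from the improved large $D$ membrane,'' arXiv:1712.09400.

\bibitem{Young} J.~Armas, J.~Camps, T.~Harmark and N.~A.~Obers, ``The Young modulus of black strings and the fine structure of blackfolds,'' arXiv:1110.4835; J.~Armas and T.~Harmark, ``Black holes and biophysical (mem)-branes,'' arXiv:1402.6330, eq.~(20).

\bibitem{EST} R.~Emparan, R.~Suzuki and K.~Tanabe, ``Quasinormal modes of (Anti-)de Sitter black holes in the $1/D$ expansion,'' arXiv:1502.02820.

\bibitem{Sorkin} E.~Sorkin, ``A critical dimension in the black-string phase transition,'' arXiv:hep-th/0402216.

\end{thebibliography}
\end{document}
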